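\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\bfseries THE $Q^2$ DEPENDENCE OF THE RATIO OF THE $g_1$ AND $F_3$ STRUCTURE FUNCTIONS BEYOND THE LEADING DOUBLE LOGARITHMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\begin{abstract}
We sum to all orders the next-to-leading small-$x$ logarithms of the splitting function $P^s$, which makes the evolution of $F_3$ differ from that of the nonsinglet part of $g_1$. Only its leading logarithms, at fixed coupling, had been summed before. The result gives the $Q^2$ dependence of the ratio of the two structure functions in closed form, with running coupling. Using input up to three loops, we reproduce the four-loop $\ln^5x$ terms for every colour structure and predict the five-loop $\ln^7x$ term.
\end{abstract}

\vskip 10mm

A test of the Bjorken sum rule \cite{Bj} needs the structure function (SF) $g_1$ at a common $Q^2$ and down to very small $x$, while each measured point of the asymmetry $A_1$ has its own scale $Q_i^2$. Kotikov and Peshekhonov \cite{KP} proposed to move the data by treating $g_1/F_3$ as $Q^2$ independent. For the nonsinglet part of $g_1$ they gave two reasons: the splitting functions agree through two loops, and the double-logarithmic estimates of the small-$x$ behavior agree as well.

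The accuracy of this idea is governed by one function. Let $a=\alpha_s/(4\pi)$, $P=\sum_n a^{n+1}P^{(n)}$ and $P(\omega)=\int_0^1dx\,x^{\omega-1}P(x)$, so that $\omega^{-k-1}$ corresponds to $\ln^k(1/x)/k!$. The SF $g_1^{NS}=g_1^p-g_1^n$ evolves with $P^-$ and has the coefficient function $C^-$.\footnote{We omit graphs with the two photons on different quark lines. They are proportional to the sum of the quark charges, which vanishes for $u,d,s$.} The $\nu+\bar\nu$ SF $F_3$ measures the total valence distribution. It evolves with $P^v=P^-+P^s$ and has the coefficient function $C^v$. Therefore
\begin{equation}
\frac{g_1^{NS}(\omega,Q^2)}{F_3(\omega,Q^2)}=
\frac{g_1^{NS}(\omega,Q_i^2)}{F_3(\omega,Q_i^2)}\,
\exp\Big[-\int_{Q_i^2}^{Q^2}\frac{dq^2}{q^2}\,K^s\big(\omega,a(q^2)\big)\Big],
\label{ratio}
\end{equation}
where $K^s=K^v-K^-$ and $K=P+d\ln C/d\ln Q^2$. The scaling of the ratio of moments is the approximation $K^s=0$.

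The function $P^s$ starts at three loops \cite{MVV} and is now known at four \cite{GMSY}. It is small at large $x$ but contains double logarithms at small $x$. We call the terms $a^n/\omega^{2n-1}$ leading (LL) and the terms $a^n/\omega^{2n-2}$ next-to-leading (NLL). The LL of $P^-$ follow from the infrared evolution equations \cite{KL,BER,BV}, and running-coupling effects in these equations were studied in \cite{EGT}. Subleading logarithms have been summed for the even-moment function $P^+$ \cite{Vel,DKMV}, but those methods do not cover the $x^0$ terms of $P^-$ and $P^s$. Recently Minamiguchi \cite{Min} found that the LL of $P^s$ come from a pair of gluons in the symmetric colour octet, and summed them at fixed coupling. Moch and Vogt \cite{MV} list the four-loop NLL coefficients of $P^s$ and $P^-$ among those that have not been obtained from lower orders. \\

In this paper we sum these NLL terms. Put $C_A=N_c$, $\beta_0=\frac{11}3C_A-\frac23n_f$ and
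\[
m=C_F-\frac{C_A}2,\qquad h^2=-n_f\frac{N_c^2-4}{2N_c},\qquad
D=\frac{(N_c^2-1)(N_c^2-4)}{N_c^2},
\]
and let $p=-32C_Fh^2=8n_fD$. Our result is that, to NLL accuracy in the $\overline{\rm MS}$ scheme,
\begin{align}
P^v\,(\omega+\beta_0a-P^v)&=2aC_F\Big(1+\frac\omega2\Big)-\frac{8aC_F}{\omega}\,G,
\label{main}\\
G&=F_{qq}-2am-\tfrac12F_{qg}^2 .
\label{G}
\end{align}
Here $F(\omega)=O(a)$ is a symmetric $2\times2$ matrix with indices $q,g$. With a prime for $d/d\omega$, it obeys
\begin{equation}
\omega F=2aM+F^2+2aC_AF'+a\,(B^TF+FB),
\label{oct}
\end{equation}
\[
M=\begin{pmatrix}m&h\\h&-C_A\end{pmatrix},\qquad
B=\begin{pmatrix}u&-2h\\h&\beta_0/2\end{pmatrix},\qquad
u=C_F+2C_A-\frac{\beta_0}2 .
\]
The same equations with $h=0$ give $P^-$, and then $P^s=P^v-P^-$. Their solution is Eqs.~(\ref{f})--(\ref{root}), and the kernel $K$ is given by Eq.~(\ref{K}). \\

To derive Eqs.~(\ref{main})--(\ref{oct}), we put a lower cutoff $\mu$ on all transverse momenta and differentiate the forward parton amplitudes with respect to $\ln\mu^2$ \cite{KL}. The partial waves are Laplace transforms in $L=\ln(s/\mu^2)$. They are normalized so that their Born terms are the poles of the one-loop splitting functions at $\omega=0$.

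Two partial waves are needed. The first, $E$, has negative signature and is a colour singlet in the $t$ channel. The second, $F$, has positive signature and is a colour octet. Its index $q$ denotes a flavour-singlet $q\bar q$ pair, and $g$ denotes two gluons coupled by $d^{abc}$. Since $F_{qg}$ and $F_{gq}$ describe the same process, the gluon state can be normalized to make $F$ symmetric. Then $h$ is imaginary, but only $h^2$ enters the results. For a flavour nonsinglet the gluon pair decouples, which means $h=0$.

At LL accuracy $F=f$ and $P^v=E$, where \cite{KL,BER,Min}
\begin{equation}
\omega f=2aM+f^2+2aC_Af',\qquad
\omega E=2aC_F+E^2-\frac{8aC_F}{\omega}f_{qq}.
\label{LL}
\end{equation}
In each equation the three terms come from the Born graph, the softest $t$-channel pair and the softest gluon. In the second one this gluon contributes through its phase $i\pi$. The phase changes the signature, and the factor $1/\omega$ is the ratio of the signature factors.

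We rely on the two factorization properties that underlie Eq.~(\ref{LL}), and use them one logarithm further. As is usual in this method, we take them as given and do not prove them graph by graph.
\begin{itemize}
\item[(A)] Call a subgraph with all virtualities much larger than $\mu^2$ a block. The Born graph at large subenergy is an example. Partons with $k_\perp\sim\mu$ see a block as a point in the transverse plane. They attach to it as its four legs, or as eikonal gluons coupled to the colour charges of these legs. For a single block the corrections are given by the infrared anomalous dimension of the legs, which is linear in $L$ \cite{IR}.
\item[(B)] A loop with $k_\perp\sim\mu$ has one rapidity integral and gives at most one power of $L$.
\end{itemize}
Assign weight 1 to $\omega$, $E$ and $F$, weight 2 to $a$, and weight $-1$ to $L=-d/d\omega$. All terms of Eq.~(\ref{LL}) have weight 2, and the NLL corrections are the terms of weight 3. A chain of $n$ blocks joined by pairs has weight $n$. By (B), a further loop at the scale $\mu$ adds 1 if it brings a factor $L$ or the signature factor $1/\omega$, and adds 2 otherwise. Only finitely many terms of weight 3 are therefore possible.

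For the octet amplitude they are the following.
\begin{itemize}
\item {\it Running coupling.} We work in $4-2\epsilon$ dimensions, where $d\ln a/d\ln\mu^2=-\bar\epsilon$ with $\bar\epsilon=\epsilon+\beta_0a$. The dimensionless partial waves contain a factor $\mu^{-2\epsilon}$ from the phase space of a pair. Hence $\omega$ on the left of both equations (\ref{LL}) becomes
\begin{equation}
\omega+\bar\epsilon\,a\partial_a-\epsilon=\omega+\beta_0a+\bar\epsilon\,(a\partial_a-1).
\label{run}
\end{equation}
The evolution kernel of the cutoff scheme differs from the $\epsilon$-independent $\overline{\rm MS}$ one by $\bar\epsilon\,a\partial_a\ln R$, where $R$ is the finite factor relating the schemes. So the $\overline{\rm MS}$ kernel is found at the critical point $\bar\epsilon=0$, as in \cite{BK}.

\item {\it Two blocks.} A pair of type $i$ at the cutoff relates the logarithms of the two subenergies by $L_1+L_2=L+\kappa_i$, with a constant $\kappa_i$. The cutoffs on the quark pair, the gluon pair and the soft gluon can be rescaled independently without changing $P$. We use the first two to set $\kappa_q=\kappa_g=0$. The pair term is then exactly $F^2$.

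\item {\it One block.} The soft gluon gives $-2aC_A(L-\sigma)F=2aC_A(F'+\sigma F)$. The constant $\sigma$ is the same for quarks and gluons, because this gluon sees only the total colour of the $t$ channel. We use the third cutoff to set $\sigma=1$. By (A) there is no two-loop term with $L^2$. The phase enters a positive-signature equation with a factor $\omega$ in place of $1/\omega$, and has weight 4.

Collinear radiation multiplies $F$ by the one-loop DGLAP matrix on the right and by its transpose on the left. In the octet channel the real-emission colour factors $C_F$ and $C_A$ become $m$ and $C_A/2$, while the virtual terms $3C_F$ and $\beta_0$ are unchanged \cite{DOS}. The product of the off-diagonal residues is $4h^2$ \cite{Min}. Near $\omega=0$ this matrix is
\[
\begin{pmatrix}
\frac{2m}{\omega}(1-\omega)+3C_F&\frac{2h}{\omega}(1-\omega)\\[1mm]
\frac{2h}{\omega}(1+\frac\omega2)&-\frac{2C_A}{\omega}(1+\frac\omega2)+\beta_0
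\end{pmatrix}\equiv\frac{2M}{\omega}+b .
\]
The $1/x$ terms of the gluon kernels are regular at $\omega=0$ and are included in $b$. The pole is the Born graph acting as a second block, so it is already counted in $F^2$. The new terms are $a(b^TF+Fb)$.

\item {\it Two blocks with one more loop, or three blocks.} An extra gluon gives a factor $L$ only if its rapidity lies inside the range spanned by one of the blocks. By (A) it then gives the Sudakov factor of that block, whatever the momentum of the pair. In a chain of three blocks the middle one is a point, so the two pair integrals are independent. Both cases are iterations of the terms above and add nothing to the equation.
\end{itemize}
Collecting these terms at $\bar\epsilon=0$, we find
\[
(\omega+\beta_0a)F=2aM+F^2+2aC_A(F'+F)+a(b^TF+Fb).
\]
This is Eq.~(\ref{oct}), with $B=b+C_A-\beta_0/2$. It contains no unknown constant.

For $E$ the terms that conserve the signature are found in the same way. There is no Sudakov term, and charge conjugation excludes a colour-singlet gluon pair. The one-loop kernel is $2C_F/\omega+C_F$, so the collinear term is $2aC_FE$.

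The terms that change the signature contain one gluon with a phase. The external states are colour singlets, so a block is an octet exactly when this gluon bypasses it in the $t$ channel. The colour factor of the gluon is always $C_F$. At weight 3 we thus have $aC_F/\omega$ times
\[
am\ \ \mbox{(no block)};\qquad
\omega F_{qq},\ \ aC_AF'_{qq}\ \ \mbox{(one)};\qquad
F_{qq}^2,\ \ F_{qg}^2,\ \ EF_{qq}\ \ \mbox{(two)}.
\]
The coefficients are pure numbers, independent of $N_c$ and $n_f$. The first term is a two-loop one, and $C_Fm$ is the only colour factor that distinguishes the signatures at this order. The derivative can be eliminated, since Eq.~(\ref{LL}) gives $2aC_AF'_{qq}=\omega F_{qq}-2am-F_{qq}^2-F_{qg}^2$.

The term $EF_{qq}$ arises when the gluon ends on the pair joining a singlet block to an octet block. The same configuration occurs in the equation for the Compton amplitude, where the block with the two currents takes the place of $E$. That equation defines the evolution kernel, so
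\[
P^v=E+aC_F+c\,aC_FF_{qq}/\omega
\]
with some number $c$. In the equation for $E$ both corrections occur twice, once for each order of the blocks. Together with the pair term they give $E^2+2E(P^v-E)$, which equals $(P^v)^2$ through weight 3. Replacing $E$ by $P^v$ on the left adds $a\omega C_F$ and changes the coefficient of $\omega F_{qq}$. We arrive at Eq.~(\ref{main}) with
\begin{equation}
G=F_{qq}+2c_0\,am+c_1\,\omega F_{qq}+c_2F_{qq}^2+c_3F_{qg}^2 .
\label{ansatz}
\end{equation}

The four numbers $c_i$ are fixed by the two- and three-loop results \cite{CFP,MVV}. To NLL accuracy these are
\begin{align*}
P^{(1)-}&=\frac{4C_F^2-16C_Fm}{\omega^3}+\frac{4C_F^2-2C_F\beta_0+16C_Fm}{\omega^2},\\
P^{(2)-}&=\frac{16C_F^3-96C_Fm^2}{\omega^5}
+\frac{24C_F^3-12C_F^2\beta_0+32C_Fm(\beta_0-2C_A)}{\omega^4},\\
P^{(2)s}&=\frac{p}{\omega^5}\Big(1+\frac\omega2\Big).
\end{align*}
Inserted into Eq.~(\ref{main}), they require the NLL part of $G$ to be
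\[
-2am+\frac{4a^2}{\omega^2}\Big[mu+\frac{h^2}2\Big]+O(a^3).
\]
Eqs.~(\ref{oct}) and (\ref{ansatz}) give for the same quantity
\[
2am(c_0+c_1)+\frac{4a^2}{\omega^2}\Big[mu+h^2+c_1(m^2-mC_A+h^2)+c_2m^2+c_3h^2\Big]+O(a^3).
\]
The structures $mC_A$, $m^2$ and $h^2$ are independent, so
\[
c_0=-1,\qquad c_1=c_2=0,\qquad c_3=-\tfrac12 .
\]
This is Eq.~(\ref{G}). The term $m\beta_0$ could not be adjusted, and it agrees. \\

The equations can be solved in closed form. The LL solution is the matrix function \cite{KL,Min}
\begin{equation}
f=2aC_A\frac{d}{d\omega}\ln\Big[e^{z^2/4}D_{M/C_A}(z)\Big],\qquad
z=\frac{\omega}{\sqrt{2aC_A}},
\label{f}
\end{equation}
where $D_\nu$ is the parabolic cylinder function. The eigenvalues of $M$ are $(m-C_A\pm\Delta)/2$, with $\Delta^2=(m+C_A)^2+4h^2$.

The NLL correction obeys ${\cal D}(F-f)=a(B^Tf+fB)$, where
\[
{\cal D}X=\omega X-2aC_AX'-fX-Xf .
\]
Its solution is unique as a series in $a$, because ${\cal D}=\omega+O(a)$. For a constant matrix $Y$, Eq.~(\ref{LL}) gives
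\begin{align*}
{\cal D}Y&=\omega Y-fY-Yf,\\
{\cal D}(\omega fY)&=2a\omega MY-2aC_AfY-\omega fYf,\\
{\cal D}(fYf)&=2a(MYf+fYM)-\omega fYf .
\end{align*}
Consider the combination
\begin{equation}
F=f+\omega(Y^Tf+fY)-f(Y+Y^T)f-2a(MY+Y^TM).
\label{F}
\end{equation}
In ${\cal D}(F-f)$ all terms with an explicit $\omega$ cancel. What remains is $2af([M,Y]-C_AY)$ plus its transpose, so we need $[M,Y]-C_AY=B/2$. Since $[M,[M,[M,B]]]=\Delta^2[M,B]$, this holds for
\begin{equation}
Y=-\frac{B}{2C_A}+\frac{C_A[M,B]+[M,[M,B]]}{2C_A(\Delta^2-C_A^2)} .
\label{Y}
\end{equation}
The denominator does not vanish: $\Delta^2-C_A^2=1/(4N_c^2)-1+4h^2<0$ for $N_c\ge2$. Finally,
\begin{equation}
P^v=\frac12\Big[\omega+\beta_0a-\sqrt{(\omega+\beta_0a)^2-4aC_F(2+\omega)+32aC_FG/\omega}\,\Big].
\label{root}
\end{equation}

To obtain the kernel $K$ we return to four dimensions, where $\bar\epsilon=\beta_0a$. Let $P$ be $P^v$ or $P^-$. The last term of Eq.~(\ref{run}) shifts $F$ by $\beta_0af_1$ and $P$ by $\beta_0aP_1$, where
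\[
{\cal D}f_1=f-a\partial_af,\qquad
(\omega-2P)P_1=P-a\partial_aP-\frac{8aC_F}{\omega}(f_1)_{qq}.
\]
By the scaling of Eq.~(\ref{f}), $f-a\partial_af=\frac12(f+\omega f')$. From Eq.~(\ref{LL}) we also have ${\cal D}f'=-f$ and ${\cal D}(\omega^2f')=4aM\omega+2\omega f^2-3\omega^2f$. With the identities above, these give
\[
f_1=\frac{f^2-\omega^2f'}{12aC_A}-\frac{M}{6C_A}-\Big(\frac12-\frac{2M}{3C_A}\Big)f' .
\]
The LL coefficient function of the cutoff scheme is $\omega/(\omega-P)$ \cite{BER}. Adding its logarithmic derivative, we find to NLL accuracy
\begin{equation}
K=P+\beta_0a\Big[P_1-\frac{a\partial_aP}{\omega-P}\Big].
\label{K}
\end{equation}

To compare with fixed-order calculations we expand in $a$. Iteration of Eq.~(\ref{oct}) gives $G=G_0+4a^2h^2G_1/\omega^3$, where
\begin{align*}
G_0=\frac{2am}{\omega}\Big\{&1-\omega+\frac{2a}{\omega^2}(m-C_A+\omega u)
+\frac{4a^2}{\omega^4}(m-C_A)(2m-3C_A+3\omega u)+\dots\Big\},\\
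G_1={}&1+\frac\omega2+\frac{a}{\omega^2}\big[8m-14C_A+\omega(4m+4C_A-\beta_0)\big]\\
&+\frac{a^2}{\omega^4}\big[60m^2-216mC_A+236C_A^2+20h^2\\
&\qquad+\omega\big(50m^2+46mC_A-120C_A^2-\beta_0(20m-18C_A)-4h^2\big)\big]+\dots
\end{align*}
Subtracting Eq.~(\ref{main}) at $h=0$ from the full equation, we have
\[
P^s(\omega+\beta_0a-2P^--P^s)=p\,a^3G_1/\omega^4 .
\]
At four and five loops this gives
\begin{align}
P^{(3)s}&=\frac{p}{\omega^7}\big[12C_F-18C_A+\omega(8C_F+2C_A-2\beta_0)\big],
\label{four}\\
P^{(4)s}&=\frac{p}{\omega^9}\Big[84C_F^2-332C_FC_A+359C_A^2+20h^2\nonumber\\
&\quad+\omega\Big(134C_F^2-40C_FC_A-\frac{261}2C_A^2-\beta_0(44C_F-46C_A)-4h^2\Big)\Big].
\label{five}
\end{align}
The coefficient of $\omega^{-6}$ in $P^{(3)-}$ follows from $G_0$ and equals
\[
160C_F^4-80C_F^3\beta_0-64C_Fm\,(14C_Fm+C_FC_A+6C_Am-6C_A^2-6m\beta_0).
\]
The Table shows the resulting NLL coefficients in QCD. No four-loop information was used to obtain them.

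\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Function & Term & This work & Exact result \cite{MV}\\
\hline
$P^{(3)s}$ & $n_f\ln^5x$ & $128/81$ & $1.580247$\\
$P^{(3)s}$ & $n_f^2\ln^5x$ & $-32/81$ & $-0.3950617$\\
$P^{(3)-}$ & $\ln^5x$ & $22496/1215$ & $18.51523$\\
$P^{(3)-}$ & $n_f\ln^5x$ & $-1184/1215$ & $-0.9744856$\\
\hline
$P^{(4)s}$ & $n_f\ln^7x$ & $8050/5103$ & not known\\
$P^{(4)s}$ & $n_f^2\ln^7x$ & $1784/5103$ & not known\\
\hline
\end{tabular}\\[2mm]
{\small Table: The NLL coefficients at four and five loops for $N_c=3$.}
\end{center}

The agreement holds for each colour structure separately. Ref.~\cite{MV} gives these structures for the reciprocity-respecting kernel $P_u$, defined at our accuracy by $P(\omega)=P_u(\omega+\beta_0a-P(\omega))$. For example, $P_u^{(3)s}=P^{(3)s}+[(P^{(0)}-\beta_0)P^{(2)s}]'$. Our results give the following coefficients of $\ln^5x$:
\begin{align*}
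P_u^{(3)s}:&\quad\frac{n_fD}{15}\,(2C_F-13C_A+2n_f),\\
P_u^{(3)-}:&\quad-\frac{2C_Fm}{45}\,(564m^2-1126C_Fm+724C_F^2+12mn_f-20C_Fn_f).
\end{align*}
All eight numbers coincide with Eqs.~(2.16) and (2.14) of \cite{MV}, where $C_{FA}=m$ and $d^{abc}d_{abc}/n_c=D/16$.

Eq.~(\ref{K}) has a separate check. Its square bracket must equal $-a\partial_a\ln C$ in the $\overline{\rm MS}$ scheme. At third order this gives
\[
C^{v}\big|_{a^3}=\frac{60C_F^3-16C_Fm(12m+5C_F)+2p}{\omega^6}.
\]
The coefficient of $\ln^5x$ is then $\frac25C_A^2C_F-\frac{29}{15}C_AC_F^2+\frac{53}{30}C_F^3-\frac2{15}n_fD$, in agreement with the three-loop calculation \cite{MVV3}. The kernel in Eq.~(\ref{ratio}) begins as
\begin{equation}
K^s=P^s-\beta_0\,p\Big[\frac{6a^4}{\omega^6}+\frac{(128C_F-182C_A)\,a^5}{\omega^8}+\dots\Big].
\label{Ks}
\end{equation}

We close with a summary of the results and of their limits.
\begin{itemize}
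\item Eqs.~(\ref{main})--(\ref{oct}) sum the NLL terms of $P^s$ to all orders, for any $N_c$ and $n_f$. They follow from properties (A) and (B) and from four constants fixed at two and three loops. They reproduce the four-loop NLL coefficients left open in \cite{MV}, and Eq.~(\ref{five}) predicts the five-loop one.

\item Eqs.~(\ref{ratio}) and (\ref{K}) replace the scaling assumption of \cite{KP} for the nonsinglet part of $g_1$. They give the small-$x$ scaling violation of the ratio with two towers of logarithms and with running coupling. This violation needs no polarized gluons or sea quarks, so it should be removed before a $Q^2$ dependence of $g_1/F_3$ is attributed to them.

\item The NLL terms are large. For $N_c=n_f=3$ the four-loop term of $K^s$ is $-38p\,a^4\omega^{-7}(1+83\omega/57)$. The LL exponent of \cite{Min}, $\omega=1.426\sqrt{6a}$, is about $0.54$ at $\alpha_s=0.3$, and there the correction is about $80\%$. An analysis of data should therefore match the resummation to the exact fixed-order kernels.

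\item We have not treated the singlet part of $g_1$ or the third tower of logarithms. In that tower new $\pi^2$ terms appear \cite{GMSY,MV}, and a soft-gluon origin has been suggested for those in $P^+$ \cite{APS}.
\end{itemize}

\end{document}
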